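\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\MB}{\langle M,B\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

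\title{Norm rigidity of relative commutants via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Wirth proved that the deformation of a modular derivation converges strongly on $L^2(Q'\cap M^\omega)$ when $Q$ has no amenable summand relative to $B$, provided that the target of the derivation and the Stinespring correspondences of its semigroup are weakly coarse over $B$. We show that the convergence holds in operator norm on arbitrarily large corners. We also settle whether the second hypothesis can be removed. It is automatic for discrete inclusions, and in particular when the resolvent is relatively compact. In general it is needed: for separable II$_1$ factors $B$ and $Q$, with $Q$ nonamenable, it can be omitted exactly when there is no left injective $Q$-$B$ correspondence. As an application we obtain relative solidity, in terms of Popa's intertwining-by-bimodules, for subalgebras and base algebras of arbitrary type.
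\end{abstract}

\section{Introduction}

A nonamenable subgroup makes its centralizer rigid. If $c$ is a $1$-cocycle of a discrete group into a tempered representation, then $c$ is bounded on the centralizer $\Lambda$ of any nonamenable subgroup. Equivalently, the multipliers $\alpha/(\alpha+\norm{c(\cdot)}^2)$ tend to the identity in operator norm on $\ell^2(\Lambda)$ as $\alpha\to\infty$. For tracial von Neumann algebras, the corresponding principle is Popa's spectral gap rigidity \cite{Pop08}. Its version for closable derivations is due to Peterson \cite{Pet09} and was developed further in \cite{OP10,DI16}.

Kumar and Wirth \cite{KW26} recently carried this principle over to $\sigma$-finite von Neumann algebras and to the relative setting. Let $\delta\colon\dom\delta\subseteq L^2(M)\to H$ be a modular derivation, with quantum Markov semigroup $(\Phi_t)$ and resolvent deformation $\theta^{(2)}_\alpha=\alpha(\alpha+\delta^*\bar\delta)^{-1}$. Given $B\subseteq M$, call an $M$-$N$ correspondence \emph{weakly coarse over $B$} if it is weakly contained in the restriction of an $\MB$-$N$ correspondence, such as $L^2(M)\otimes_BK$. The main theorem of \cite{KW26}, Theorem 8.8 there, assumes that $B\subseteq\Null(\bar\delta)$, that $H$ is weakly coarse over $B$ in a two-sided sense, and that
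\begin{equation}\tag{S}\label{S}
\text{each Stinespring correspondence }{}_M(H_{\Phi_t})_B\text{ is weakly coarse over }B.
\end{equation}
It concludes that $(\theta_\alpha^{(2)})^\omega\to1$ strongly on $L^2(Q'\cap M^\omega)$ whenever $Q$ is a subalgebra with expectation that has no amenable summand relative to $B$.

Comparison with groups raises two questions. The first concerns the conclusion: is there convergence in norm? The second concerns the hypotheses. In \cite{KW26}, a subalgebra $A$ is called \emph{coarsely rigid relative to $B$} if strong convergence holds on $L^2(A^\omega)$ for all derivations satisfying the first two assumptions, and \eqref{S} plays no part in this definition. Coarse rigidity of $Q'\cap M$ is obtained there for amenable $B$, where \eqref{S} always holds \cite[Theorem 1.2]{KW26}. Can \eqref{S} be removed in general? We answer both questions.

\begin{theorem}[Theorem \ref{thm:main} and Section \ref{sec:extension}]\label{thm:A}
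Let $B\subseteq M$ and $Q\subseteq eMe$ be inclusions of $\sigma$-finite von Neumann algebras with expectation. Let $\delta$ be a $\phi$-modular derivation into a correspondence that is weakly coarse over $B$. Assume one of the following.
\begin{enumerate}[(i)]
\item $Q$ has no amenable summand relative to $B$, and \eqref{S} holds.
\item $Q$ has no amenable summand relative to $B$, the inclusion $B\subseteq M$ is discrete, and $B\subseteq\Null(\bar\delta)$.
\item No nonzero direct summand of $Q$ is $B$-injective.
\end{enumerate}
Then there are projections $p_n\uparrow e$ in $Q'\cap eMe$ such that, for every $n$ and every cofinal ultrafilter $\omega$, the algebra $A_\omega=Q'\cap eM^\omega e$ satisfies
\[
\lim_{\alpha\to\infty}\bigl\|(1-\theta_\alpha^{(2)})^\omega|_{p_nL^2(A_\omega)p_n}\bigr\|=0,\qquad
\lim_{\alpha\to\infty}\ \sup_{x\in(p_nA_\omega p_n)_1}\norm{\theta_\alpha^\omega(x)-x}_{\phi^\omega}=0.
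\]
\end{theorem}

Here $Q$ is \emph{$B$-injective} if it acts faithfully on a $Q$-$B$ correspondence $K$ in such a way that there is a conditional expectation, not necessarily normal, from the commutant of the right $B$-action onto $Q$. Such a $K$ is called left injective in \cite{AD95}. Discreteness is meant in the sense of \cite{ILP98} and is recalled in Section \ref{sec:extension}. It holds for all cocycle crossed products by discrete groups.

Case (i) contains \cite[Theorem 8.8]{KW26}, because the spaces $p_nL^2(A_\omega)p_n$ have dense union. If $Q'\cap eMe$ is finite dimensional, the convergence is in norm on all of $L^2(A_\omega)$. In a tracial algebra one can pass from uniform convergence on the unit ball to norm convergence on corners by averaging. In type III the new conclusion is strictly stronger than the old one. Every type III factor has a deformation that converges strongly on $L^2(M^\omega)$ and in norm on no corner (Example \ref{ex:modular}). Moreover, the corners cannot be omitted, and there is no general rate of convergence (Example \ref{ex:corners}).

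The answer to the second question is negative, and condition (iii) marks the exact limit.

\begin{theorem}[Section \ref{sec:dichotomy}]\label{thm:B}
Let $B$ and $Q$ be II$_1$ factors with separable predual, with $Q$ nonamenable. Exactly one of the following holds.
\begin{enumerate}
\item $Q$ is not $B$-injective. In this case $Q'\cap M$ is coarsely rigid relative to $B$ for every $\sigma$-finite $M$ containing $Q$ and $B$ with expectation.
\item $Q$ is $B$-injective. In this case there is a II$_1$ factor $M$ containing $Q$ and $B$ such that $Q$ has no amenable summand relative to $B$, but $Q'\cap M$ is not coarsely rigid relative to $B$.
\end{enumerate}
\end{theorem}

The choice $Q=B$ falls under the second case. Thus \cite[Theorem 8.8]{KW26} becomes false without \eqref{S} for \emph{every} nonamenable separable II$_1$ factor $B$.

On the other hand, we show that \eqref{S} follows from the compactness assumption used in applications. Combined with norm convergence, this gives the following result.

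\begin{theorem}[Theorem \ref{thm:solid}]\label{thm:C}
Let $B\subseteq M$ be $\sigma$-finite and with expectation. Suppose that $M$ has a modular derivation whose target is weakly coarse over $B$ and whose resolvent is compact relative to $B$. Let $N$ be $\sigma$-finite and let $P\subseteq e(M\bar\otimes N)e$ be with expectation. Then $P\preceq_{M\bar\otimes N}B\bar\otimes N$, or $P'\cap e(M\bar\otimes N)e$ is amenable relative to $B\bar\otimes N$.
\end{theorem}

The stable solidity theorem \cite[Theorem 12.3]{KW26} assumes \eqref{S} and separability. Its conclusion uses a relation $\preceq^\omega$ that is strictly weaker than Popa's relation $\preceq$ \cite[Example 7.5]{KW26}. Isono \cite[Theorem E]{Iso25} obtained the dichotomy with $\preceq$ for crossed products of \emph{amenable} algebras by biexact groups. Theorem \ref{thm:C} gives it for arbitrary base algebras and groups with a proper tempered cocycle. For tracial crossed products, stronger results about normalizers are known; see \cite{PV14}. Nontracial spectral gap arguments for malleable deformations appear in \cite{Mar17,Iso25}, and a related boundary method in \cite{Iso26}. A tracial intertwining criterion in the spirit of our norm estimate is \cite[Lemma 2.8]{FIT26}.

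Our main tool is an operator identity (Proposition \ref{prop:identity}). It replaces the approximate bimodularity estimates of \cite{Pet09,OP10,KW26}, from which we keep the idea of twisting the actions on $H$ by the deformation. Those estimates concern bounded vectors, whereas the identity can be evaluated in any state on $\mathbb B(L^2(M))$. This lets us work with states that are normal on $M$ and on $M'$, in the manner of \cite{BMO20,DP23,Mar25}, and then dualize to an inequality valid for all vectors.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:technical} proves the identity. Section \ref{sec:main} contains the main theorem in an abstract form, whose hypothesis is verified in Section \ref{sec:extension}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:dichotomy} and \ref{sec:solid}, and Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

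\subsection{Notation and correspondences}

Throughout, $M$ is $\sigma$-finite and inner products are linear in the second variable. On $L^2(M)$ we write $\xi y=\rho(y)\xi=Jy^*J\xi$. If $q$ is analytic for the modular group of $\psi$, then $q\psi^{1/2}=\psi^{1/2}\sigma^\psi_{i/2}(q)$. We put $|X|^2=X^*X$. The standard space of the Ocneanu ultrapower $M^\omega$ is viewed inside $L^2(M)^\omega$, as in \cite{AH14}.

For an $M$-$N$ correspondence $K$, let $\pi_l,\pi_r$ be the two actions and let $\End(K_N)=\pi_r(N)'$. Thus $\MB=\End(L^2(M)_B)$. The Stinespring correspondence $H_\Phi$ of a normal ucp map $\Phi$ on $M$ comes with a right $M$-linear isometry $V\colon L^2(M)\to H_\Phi$ such that $\Phi(x)=V^*xV$ and $MVL^2(M)$ is total.

\begin{lemma}\label{lem:arveson}
If ${}_MH_N$ is weakly coarse over $B$, then $\pi_l$ extends to a ucp map $\MB\to\End(H_N)$.
\end{lemma}
\begin{proof}
Let $H\prec K$, where $K$ is an $\MB$-$N$ correspondence. The $C^*$-algebra generated by the actions of $M$ and $N$ on $K$ is represented on $H$. Extend this representation to a ucp map $\mathbb B(K)\to\mathbb B(H)$ by Arveson's theorem. Its multiplicative domain contains $\pi_r(N)$, so it maps $\End(K_N)$ into $\End(H_N)$.
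\end{proof}

\subsection{Modular derivations}

We use the definitions of \cite[Section 2]{KW26}. Let $\phi$ be a faithful normal state and let $M_\infty$ be the algebra of $\sigma^\phi$-analytic elements. A \emph{Tomita correspondence} is an $M$-$M$ correspondence $H$ with an antiunitary involution $\mathcal J$ and a strongly continuous unitary group $(\mathcal U_t)$ commuting with $\mathcal J$, such that
\[
\mathcal J(x\xi y)=y^*(\mathcal J\xi)x^*,\qquad \mathcal U_t(x\xi y)=\sigma_t^\phi(x)(\mathcal U_t\xi)\sigma^\phi_t(y).
\]
A \emph{$\phi$-modular derivation} is a linear map $\delta\colon\cA\phi^{1/2}\to H$, where $\cA\subseteq M_\infty$ is a unital $*$-algebra invariant under all $\sigma_z^\phi$, such that $\delta J=\mathcal J\delta$, $\delta\Delta_\phi^{iz}=\mathcal U_z\delta$ and
\begin{equation}\label{eq:leibniz}
\delta(x\phi^{1/2}y)=x\delta(\phi^{1/2}y)+\delta(x\phi^{1/2})y,\qquad x,y\in\cA.
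\end{equation}
All our derivations are densely defined and closable. We need two facts from \cite{Wir24}; see also \cite[Section 2.6 and Lemma 3.6]{KW26}.
\begin{itemize}
\item With $\cL_2=\delta^*\bar\delta$, there is a semigroup $(\Phi_t)$ of normal $\phi$-preserving ucp maps commuting with $\sigma^\phi$ such that $e^{-t\cL_2}(x\phi^{1/2})=\Phi_t(x)\phi^{1/2}$.
\item The elements $x\in M_\infty$ with $\sigma^\phi_z(x)\phi^{1/2}\in\dom\bar\delta$ for all $z$ form a $*$-algebra on which $\bar\delta$ satisfies \eqref{eq:leibniz}.
\end{itemize}
Write $\Phi_t=e^{-t\cL}$ and $\theta_\alpha=\alpha(\alpha+\cL)^{-1}=\int_0^\infty\alpha e^{-\alpha t}\Phi_t\,dt$. These ucp maps tend to the identity pointwise $\sigma$-weakly. Their implementations $\theta_\alpha^{(2)}=\alpha(\alpha+\cL_2)^{-1}$ commute with $J$ and increase to $1$. The fixed point algebra of $(\Phi_t)$ is $\Null(\bar\delta)=\{x\in M: x\phi^{1/2}\in\ker\bar\delta\}$.

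\subsection{Relative amenability and intertwining}

Let $\cB$ be a $C^*$-algebra containing $M$ unitally, and let $Q\subseteq eMe$ be with expectation. We call $Q$ \emph{$\cB$-amenable} if there is a conditional expectation $e\cB e\to Q$ that is faithful and normal on $eMe$. A \emph{$\cB$-amenable summand} of $Q$ is a $\cB$-amenable algebra $Qz$, with $z\in\mathcal Z(Q'\cap eMe)$ a nonzero projection. For $\cB=\MB$ we speak of amenability \emph{relative to $B$}.

Let $E_B\colon M\to B$ be a faithful normal conditional expectation, with Jones projection $e_B$ and dual operator-valued weight $\widehat E_B$ from $\MB$ to $M$, so that $\widehat E_B(xe_By)=xy$. An operator is \emph{compact relative to $B$} if it lies in the norm closure of the $*$-algebra $\spn Me_BM$. We write $P\preceq_MB$ for intertwining in the sense of \cite{HI17}. It holds for $P$ as soon as it holds for a corner $pPp$, $p\in P$. We use the following two theorems.

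\begin{theorem}[{\cite[Theorem 2]{BH18}}]\label{thm:BH}
Let $P\subseteq1_PM1_P$ be with expectation. Then $P\preceq_MB$ if and only if there is a nonzero positive $d\in P'\cap1_P\MB1_P$ with $\widehat E_B(d)$ bounded.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{Iso25}}]\label{thm:Isono}
Let $P\subseteq\mathcal N$ admit a faithful normal semifinite operator-valued weight $T$. If $d\in\mathcal N_+$ and $T(d)$ is bounded, then the $\sigma$-weakly closed convex hull of $\{udu^*:u\in\mathcal U(P)\}$ meets $P'\cap\mathcal N$.
\end{theorem}

We apply the latter to $T=E_P\circ\widehat E_B$ and to positive $d\in\spn 1_PMe_BM1_P$. By lower semicontinuity, $\widehat E_B$ is bounded on the whole closed convex hull.

\section{Main technical lemmas}\label{sec:technical}

Fix a $\phi$-modular derivation, and write $\delta$ also for its closure. The first lemma is a form of the carr\'e du champ formula \cite[Proposition 3.3]{KW26}. We include a short proof.

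\begin{lemma}\label{lem:lindblad}
For $y\in\dom\cL$ and $\xi,\eta\in\dom\cL_2$,
\[
\langle\cL_2\eta,y\xi\rangle+\langle\eta,y\cL_2\xi\rangle
=2\langle\delta\eta,y\,\delta\xi\rangle+\langle\eta,\cL(y)\xi\rangle .
\]
\end{lemma}
\begin{proof}
The space $\mathcal D=\theta_1(M_\infty)$ is self-adjoint and invariant under all $\sigma^\phi_z$, so \eqref{eq:leibniz} applies to it. The bounded operator $\delta\theta_1^{(2)}$ intertwines $\Delta_\phi^{it}$ and $\mathcal U_t$. Hence, for $a\in\mathcal D$, the vector $\delta(a\phi^{1/2})$ is entire for $\mathcal U$ and $\mathcal U_{-i/2}\delta(a\phi^{1/2})=\delta(\phi^{1/2}a)$.

Let $y,a,b\in\mathcal D$, $\xi=\phi^{1/2}a$ and $\eta=\phi^{1/2}b$. By \eqref{eq:leibniz},
\[
\langle\cL_2\eta,y\xi\rangle-\langle\delta\eta,y\,\delta\xi\rangle
=\langle\delta(\phi^{1/2}b)a^*,\delta(y\phi^{1/2})\rangle .
\]
Using \eqref{eq:leibniz}, then $\mathcal J$, and then the self-adjointness of $\mathcal U_{-i/2}$, we also get
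\begin{align*}
\langle\eta,y\cL_2\xi\rangle-\langle\delta\eta,y\,\delta\xi\rangle
&=\langle\delta(y^*\phi^{1/2}),\delta(\phi^{1/2}a)b^*\rangle
=\langle b\,\delta(a^*\phi^{1/2}),\delta(\phi^{1/2}y)\rangle\\
&=\langle\sigma^\phi_{-i/2}(b)\delta(\phi^{1/2}a^*),\delta(y\phi^{1/2})\rangle .
\end{align*}
Since $\sigma^\phi_{-i/2}(b)\phi^{1/2}=\phi^{1/2}b$, the two right-hand sides add up to
\[
\langle\delta(\phi^{1/2}ba^*),\delta(y\phi^{1/2})\rangle
=\langle\phi^{1/2}ba^*,\cL(y)\phi^{1/2}\rangle=\langle\eta,\cL(y)\xi\rangle .
\]
The space $\phi^{1/2}\mathcal D=\theta_1^{(2)}(\phi^{1/2}M_\infty)$ is a core for $\cL_2$, so the formula extends to all $\xi,\eta\in\dom\cL_2$. Finally, every $y\in\dom\cL$ has the form $\theta_1(x)$, with $\cL(y)=x-\theta_1(x)$, and both sides are normal in $x$.
\end{proof}

For $\alpha>0$, define $R_\alpha\colon L^2(M)\to L^2(\mathbb R_+;L^2(M))$ and $W_\alpha\colon L^2(M)\to L^2(\mathbb R_+;H)$ by
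\[
(R_\alpha\xi)(s)=\sqrt\alpha\,e^{-\alpha s/2}e^{-s\cL_2}\xi,\qquad
(W_\alpha\xi)(s)=\sqrt2\,e^{-\alpha s/2}\delta(e^{-s\cL_2}\xi).
\]
Operators on $L^2(M)$ and on $H$ act pointwise on these spaces. The spectral theorem gives
\begin{equation}\label{eq:WW}
R_\alpha^*R_\alpha=\theta^{(2)}_{\alpha/2},\qquad W_\alpha^*W_\alpha=1-\theta^{(2)}_{\alpha/2}.
\end{equation}
For $x\in M$, put
\[
D_\alpha(x)=\theta_\alpha(x^*x)-\theta_\alpha(x)^*x-x^*\theta_\alpha(x)+x^*x\in M .
\]
Then $D_\alpha(x)\to0$ $\sigma$-weakly as $\alpha\to\infty$. Equation \eqref{eq:duhamel} below is modeled on the resolvent equation for Lindblad generators on $\mathbb B(\mathcal H)$ \cite{Dav77,CF98}, with $\delta$ as the jump operator.

\begin{proposition}\label{prop:identity}
For $x\in M$,
\begin{align}
\theta_\alpha(x)&=R_\alpha^*xR_\alpha+W_\alpha^*\theta_\alpha(x)W_\alpha,\label{eq:duhamel}\\
D_\alpha(x)&=W_\alpha^*\bigl(\theta_\alpha(x^*x)-|\theta_\alpha(x)|^2\bigr)W_\alpha
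+|\theta_\alpha(x)W_\alpha-W_\alpha x|^2+|xR_\alpha-R_\alpha x|^2.\label{eq:identity}
\end{align}
The three summands in \eqref{eq:identity} are positive, and
\begin{equation}\label{eq:right}
|\pi_r(\theta_\alpha(x))W_\alpha-W_\alpha\rho(x)|^2\le\rho(D_\alpha(x^*)).
\end{equation}
\end{proposition}
\begin{proof}
Let $y=\theta_\alpha(x)$, so that $(\alpha+\cL)y=\alpha x$. For $\xi,\eta\in\dom\cL_2$, put $\xi_s=e^{-s\cL_2}\xi$ and $\eta_s=e^{-s\cL_2}\eta$. By Lemma \ref{lem:lindblad},
\[
-\frac d{ds}\Bigl(e^{-\alpha s}\langle\eta_s,y\xi_s\rangle\Bigr)
=\alpha e^{-\alpha s}\langle\eta_s,x\xi_s\rangle+2e^{-\alpha s}\langle\delta\eta_s,y\,\delta\xi_s\rangle .
\]
Integration over $\mathbb R_+$ gives \eqref{eq:duhamel}. To obtain \eqref{eq:identity}, expand its right-hand side and apply \eqref{eq:duhamel} to $x^*x$, $x^*$, $x$ and $1$. The first summand is positive by the Schwarz inequality. Thus $|\theta_\alpha(x^*)W_\alpha-W_\alpha x^*|^2\le D_\alpha(x^*)$. Since $\mathcal JW_\alpha=W_\alpha J$, conjugating by $J$ gives \eqref{eq:right}.
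\end{proof}

\section{The main theorem}\label{sec:main}

\begin{definition}
Let $\cB$ be a $C^*$-algebra containing $M$ unitally. The derivation $\delta$ is \emph{$\cB$-extendable} if, for all $\alpha$ in an unbounded set, $\pi_l\circ\theta_\alpha$ extends to a ucp map $\Psi_\alpha\colon\cB\to\End(H_M)$.
\end{definition}

Let $Q\subseteq eMe$ be with expectation. Fix a normal state $\psi$ on $M$ with support $e$ whose modular group $\sigma=\sigma^\psi$ on $eMe$ preserves $Q$. No relation between $\psi$ and $\phi$ is assumed. Let $Q_\infty$ be the algebra of $\sigma$-analytic elements of $Q$, and put
\[
A=Q'\cap eMe,\qquad A_\omega=Q'\cap eM^\omega e,\qquad L^2(A_\omega)=\overline{A_\omega(\psi^\omega)^{1/2}}.
\]

\begin{theorem}\label{thm:main}
Suppose that $\delta$ is $\cB$-extendable and that $Q$ has no $\cB$-amenable summand.
\begin{enumerate}[(a)]
\item For every $\epsilon>0$ there are $\alpha>0$, $q_1,\dots,q_m\in Q_\infty$ and $a\in M_+$ with $\psi(a)<\epsilon$ such that, for all $\xi\in L^2(M)$,
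\[
\langle\xi,(1-\theta_\alpha^{(2)})\xi\rangle\le\langle\xi,a\xi+\xi a\rangle+\sum_{j=1}^m\norm{q_j\xi-\xi\sigma_{i/2}(q_j)}^2 .
\]
\item There are projections $p_n\uparrow e$ in $A$ such that, for all $n$ and $\omega$, the restriction of $(1-\theta_\alpha^{(2)})^\omega$ to $p_nL^2(A_\omega)p_n$ tends to $0$ in norm.
\item For these projections, $\norm{\theta_\alpha^\omega(x)-x}_{\phi^\omega}\to0$ uniformly on the unit ball of $p_nA_\omega p_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $T_q=q-\rho(\sigma_{i/2}(q))$ for $q\in Q_\infty$. In Steps 1--3 we assume that (a) fails and construct a $\cB$-amenable summand.

\medskip\noindent\emph{Step 1: a functional on $\mathbb B(L^2(M))$.}
For self-adjoint $X\in\mathbb B(L^2(M))$, let
\[
\mathfrak n(X)=\inf\Bigl\{\psi(a):a\in M_+,\ X\le a+\rho(a)+\sum_{j=1}^m|T_{q_j}|^2\text{ for some }q_1,\dots,q_m\in Q_\infty\Bigr\}.
\]
This is sublinear, satisfies $0\le\mathfrak n(X)\le\norm X$, and vanishes on negative operators. As (a) fails, there is $c>0$ with $\mathfrak n(1-\theta_\alpha^{(2)})\ge c$ for all $\alpha$. The Hahn--Banach theorem gives linear functionals $\Omega_\alpha\le\mathfrak n$ with $\Omega_\alpha(1-\theta_\alpha^{(2)})\ge c$. They are positive and of norm at most $1$. Let $\Omega$ be a weak$^*$ cluster point as $\alpha\to\infty$, extended complex linearly. Since $1-\theta_\alpha^{(2)}$ decreases in $\alpha$ and $\Omega\le\mathfrak n$, we have
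\begin{equation}\label{eq:Omega}
\Omega(1-\theta^{(2)}_\alpha)\ge c,\qquad\Omega(a)\le\psi(a),\qquad\Omega(\rho(a))\le\psi(a),\qquad\Omega(|T_q|^2)=0
\end{equation}
for all $\alpha>0$, $a\in M_+$ and $q\in Q_\infty$.

\medskip\noindent\emph{Step 2: a KMS functional on $\cB$.}
Take limits along an ultrafilter tending to infinity on the set where $\Psi_\alpha$ is defined, and put
\[
\mu(T)=\lim_\alpha\Omega(W_\alpha^*\Psi_\alpha(T)W_\alpha),\qquad T\in\cB .
\]
This functional is positive, and $\mu(1)\ge c$ by \eqref{eq:WW}. For $a\in M_+$, \eqref{eq:duhamel} and \eqref{eq:Omega} give $\mu(a)\le\lim_\alpha\psi(\theta_\alpha(a))=\psi(a)$.

For operators $X_\alpha,Y_\alpha\colon L^2(M)\to L^2(\mathbb R_+;H)$, write $X_\alpha\approx Y_\alpha$ if $\Omega(|X_\alpha-Y_\alpha|^2)\to0$. This relation is preserved under left multiplication by uniformly bounded operators. By Cauchy--Schwarz, it implies $\Omega(W_\alpha^*(X_\alpha-Y_\alpha))\to0$. Stinespring's theorem gives
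\[
|\Psi_\alpha(Tx)-\Psi_\alpha(T)\Psi_\alpha(x)|^2\le\norm T^2\,\pi_l\bigl(\theta_\alpha(x^*x)-|\theta_\alpha(x)|^2\bigr)
\]
for $T\in\cB$ and $x\in M$. Since $\psi(D_\alpha(x))\to0$ for every $x$, Proposition \ref{prop:identity} and \eqref{eq:Omega} yield, for $q\in Q_\infty$,
\begin{align*}
\Psi_\alpha(Tq)W_\alpha&\approx\Psi_\alpha(T)\theta_\alpha(q)W_\alpha\approx\Psi_\alpha(T)W_\alpha q\\
&\approx\Psi_\alpha(T)W_\alpha\rho(\sigma_{i/2}(q))
\approx\Psi_\alpha(T)\,\pi_r\bigl(\theta_\alpha(\sigma_{i/2}(q))\bigr)W_\alpha .
\end{align*}
Therefore
\[
\mu(Tq)=\lim_\alpha\Omega\bigl(W_\alpha^*\Psi_\alpha(T)\,\pi_r(\theta_\alpha(\sigma_{i/2}(q)))W_\alpha\bigr).
\]
Now replace $(T,q)$ by $(T^*,\sigma_i(q)^*)$. We have $\sigma_{i/2}(\sigma_i(q)^*)=\sigma_{i/2}(q)^*$, and $\Psi_\alpha(T)$ commutes with $\pi_r(M)$. So the right-hand side is replaced by its complex conjugate, and
\begin{equation}\label{eq:KMS}
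\mu(Tq)=\mu(\sigma_i(q)T),\qquad T\in\cB,\ q\in Q_\infty .
\end{equation}

\medskip\noindent\emph{Step 3: the conditional expectation.}
At this point \cite[Theorem 4.3]{KW26} applies, and even gives an expectation that preserves $\psi$ on the relevant corner of $M$. Here is a direct argument for what we need.

Let $s\le e$ be the support of the normal functional $\mu|_M$. For $q\in Q_\infty$, we have $\mu(q^*(1-s)q)=\mu(\sigma_i(q)q^*(1-s))=0$, so $(1-s)qs=0$. Hence $s\in A$. Its central support $z$ in $A$ equals $\bigvee_nw_nsw_n^*$ for a sequence of unitaries $w_n\in A$. Replace $\mu$ by $\sum_n2^{-n}\mu(w_n^*\cdot w_n)$. Then \eqref{eq:KMS} still holds, and $\mu|_M$ is normal with support $z$. The projection $z$ is fixed by $\sigma$, and by \eqref{eq:KMS} the modular group of $\mu|_{Qz}$ is $\sigma|_{Qz}$.

Let $\zeta$ be the GNS vector of $\mu$ on $z\cB z$. For $T\in z\cB z$, let $\Theta(T)$ be the compression of $T$ to $\overline{Qz\zeta}=L^2(Qz)$. For $x,y\in Qz$ and $q\in Q_\infty$, \eqref{eq:KMS} reads
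\[
\langle x\zeta,\Theta(T)yq\zeta\rangle=\langle x\sigma_i(q)^*\zeta,\Theta(T)y\zeta\rangle .
\]
The bounded operator $y\zeta\mapsto yq\zeta$ has adjoint $x\zeta\mapsto x\sigma_i(q)^*\zeta$, and these operators generate the commutant of $Qz$. Hence $\Theta(T)\in Qz$, and $\Theta$ is a conditional expectation onto $Qz$. Since $\mu\circ\Theta=\mu$, it is faithful and normal on $zMz$. This contradiction proves (a).

\medskip\noindent\emph{Step 4: proof of (b).}
The algebras $A$ and $A_\omega$ are invariant under the modular groups of $\psi$ and $\psi^\omega$. Let $E_A$ and $E_{A_\omega}$ be the state-preserving expectations. The canonical expectation $E_M\colon M^\omega\to M$ maps $A_\omega$ into $A$. So for $x\in A_\omega$ and $a\in eMe$,
\[
\psi^\omega(xa)=\psi(E_M(x)a)=\psi(E_M(x)E_A(a))=\psi^\omega(xE_A(a)),
\]
which shows that $E_{A_\omega}(a)=E_A(a)$.

Apply (a) with $\epsilon=4^{-k}$ to obtain $\alpha_k$ and $a_k$, and put $b_k=E_A(ea_ke)$. Being an operator inequality, (a) passes to $L^2(M)^\omega$. The operators $T_q^\omega$ vanish on $L^2(A_\omega)$, and this space is $J$-invariant. Hence
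\[
\langle\xi,(1-\theta^{(2)}_\alpha)^\omega\xi\rangle\le\langle\xi,b_k\xi+\xi b_k\rangle,\qquad\xi\in L^2(A_\omega),\ \alpha\ge\alpha_k .
\]
We finish as in Egorov's theorem. The element $h=\sum_{k\ge1}2^kb_k$ of the extended positive cone of $A$ satisfies $\psi(h)\le1$. Thus $p_n=1_{[0,n]}(h)$ increases to $e$, and $p_nb_kp_n\le2^{-k}n$. For $\xi\in p_nL^2(A_\omega)p_n$ and $\alpha\ge\alpha_k$ we obtain
\begin{equation}\label{eq:egorov}
\norm{(1-\theta_\alpha^{(2)})^\omega\xi}^2\le\norm{W_{2\alpha}^\omega\xi}^2=\langle\xi,(1-\theta^{(2)}_\alpha)^\omega\xi\rangle\le2^{1-k}n\norm\xi^2 .
\end{equation}

\medskip\noindent\emph{Step 5: proof of (c).}
Let $p=p_n$ and let $x$ range over $(pA_\omega p)_1$. We have $\norm{\theta_\alpha^\omega(x)-x}_{\phi^\omega}\le\norm{W_{2\alpha}^\omega(xp\phi^{1/2})}$. The vector $\xi_0=p\psi^{1/2}p\in pL^2(A)p$ has support $p$, so $p\phi^{1/2}$ lies in the closure of $\xi_0M$. It therefore suffices to treat $x\xi_0y$ for a fixed $y\in M$. By \eqref{eq:right},
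\[
\norm{W_{\alpha}^\omega(x\xi_0y)}\le\norm y\,\norm{W_{\alpha}^\omega(x\xi_0)}+\langle\xi_0,\xi_0D_{\alpha}(y^*)\rangle^{1/2},
\]
and by \eqref{eq:egorov} this tends to $0$ uniformly in $x$.
\end{proof}

\section{On the extension of the deformation}\label{sec:extension}

An inclusion $B\subseteq M$ with expectation is \emph{discrete} if $E_B\circ\widehat E_B$ is semifinite on $B'\cap\MB$; compare \cite{ILP98}. This does not depend on $E_B$. Indeed, if one faithful normal semifinite operator-valued weight is semifinite on the relative commutant, then all of them are \cite[Theorem 6.6]{Haa79}. For a cocycle crossed product by a discrete group, discreteness is witnessed by the projections $u_ge_Bu_g^*$.

\begin{proposition}\label{prop:discrete}
Let $B\subseteq M$ be discrete, and let $\nu$ be a faithful normal state with $\nu=\nu\circ E_B$. If $\Phi$ is a normal $\nu$-preserving ucp map with $\Phi|_B=\id$, then
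\[
{}_M(H_\Phi)_B\prec{}_M\bigl(L^2(M)\otimes_BL^2(M)\bigr)_B .
\]
\end{proposition}
\begin{proof}
Let $\Lambda$ and $\hat J$ be the GNS map and the modular conjugation of $\hat\nu=\nu\circ\widehat E_B$. We use the standard identification \cite{Sau83}
\[
L^2(\MB)=L^2(M)\otimes_BL^2(M),\qquad\Lambda(xe_By)=x\nu^{1/2}\otimes y\nu^{1/2}.
\]
Under it, $T\in\MB$ acts as $T\otimes1$, and $\hat JT\hat J=1\otimes JTJ$.

Take a positive $d\in B'\cap\MB$ with $\hat\nu(d)<\infty$, and put $\Xi=\hat J\Lambda(d)$. For $a,b$ in the domain of $\Lambda$ one has $b\hat J\Lambda(a)=\hat Ja\hat J\Lambda(b)$. Hence
\[
\langle\Xi,\Lambda(xe_By)\rangle=\langle e_Bx^*\Xi,\Lambda(e_By)\rangle
=\langle\hat Jd\hat J\Lambda(e_Bx^*),\Lambda(e_By)\rangle=\langle JdJx^*\nu^{1/2},y\nu^{1/2}\rangle .
\]
By continuity,
\begin{equation}\label{eq:Xi}
\langle\Xi,x\nu^{1/2}\otimes\zeta\rangle=\langle\nu^{1/2},x\,JdJ\zeta\rangle,\qquad x\in M,\ \zeta\in L^2(M).
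\end{equation}

The map $\Phi$ is $B$-bimodular and $B$ is $\sigma^\nu$-invariant. So the contraction $F\colon x\nu^{1/2}\mapsto\Phi(x)\nu^{1/2}$ is right $B$-linear, that is, $F\in\MB$. Since $JdJ$ commutes with $\rho(B)$, \eqref{eq:Xi} gives
\[
\langle y\nu^{1/2},\Phi(x)\rho(b)JdJ\zeta\rangle=\langle\Xi,y^*F(x\nu^{1/2}\otimes\zeta b)\rangle,\qquad x,y\in M,\ b\in B .
\]
Let $\pi_\Phi$ and $\pi$ be the representations of $M\otimes_{\max}B^{\mathrm{op}}$ on $H_\Phi$ and on $L^2(\MB)$. We have shown that
\[
\langle y\nu^{1/2},V^*\pi_\Phi(X)V\,JdJ\zeta\rangle=\langle F^*y\,\Xi,\pi(X)(\nu^{1/2}\otimes\zeta)\rangle
\]
for all $X$. By discreteness, the vectors $JdJ\zeta$ are total as $d$ and $\zeta$ vary. Thus $V^*\pi_\Phi(X)V=0$ for $X\in\ker\pi$. Since $\ker\pi$ is an ideal and $MVL^2(M)$ is total, $\ker\pi\subseteq\ker\pi_\Phi$.
\end{proof}

\begin{corollary}\label{cor:automatic}
Let $B\subseteq M$ be with expectation and let $\delta$ be a modular derivation.
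\begin{enumerate}
\item If $B\subseteq M$ is discrete and $B\subseteq\Null(\bar\delta)$, then \eqref{S} holds.
\item If $\theta_1^{(2)}$ is compact relative to $B$, then $B\subseteq M$ is discrete and $B\subseteq\Null(\bar\delta)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The $\phi$-preserving expectation $E$ onto $\Null(\bar\delta)$ satisfies $E\Phi_t=E$. Apply Proposition \ref{prop:discrete} to $\Phi_t$, with the expectation $E_B\circ E$ and the state $\nu=\phi\circ E_B\circ E$.

(2) The operator $\theta_1^{(2)}$ commutes with $\rho(B)$ and with $J$, hence with $B$. It fixes $\phi^{1/2}$, so $B\subseteq\Null(\bar\delta)$. Given $\epsilon>0$, choose a positive $d\in\spn Me_BM$ with $\norm{d-\theta_1^{(2)}}\le\epsilon$. Averaging over $\mathcal U(B)$ by Theorem \ref{thm:Isono}, we obtain a positive $d_\epsilon\in B'\cap\MB$ with $\widehat E_B(d_\epsilon)$ bounded and $\norm{d_\epsilon-\theta^{(2)}_1}\le\epsilon$. Since $\theta_1^{(2)}$ is injective, the supports of the $d_\epsilon$ have supremum $1$.
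\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:arveson}, $\pi_l$ extends to a ucp map $\Psi\colon\MB\to\End(H_M)$.

(i) Apply Lemma \ref{lem:arveson} to ${}_M(H_{\Phi_t})_B$ and compress by $V$. This extends $\Phi_t$ to a ucp map on $\MB$. The ucp maps on $M$ that have such an extension form a convex set. This set is closed in the point-$\sigma$-weak topology, by compactness of the set of ucp maps on $\MB$. So it contains $\theta_\alpha$. Composing an extension of $\theta_\alpha$ with $\Psi$ shows that $\delta$ is $\MB$-extendable, and Theorem \ref{thm:main} applies.

(ii) This follows from (i) and Corollary \ref{cor:automatic}.

(iii) Let $K=\bigoplus_{n\ge1}H_{\theta_n}$, with Stinespring isometries $V_n\colon L^2(M)\to K$. The left action of $M$ on $K$ is faithful, so $\cB=\End(K_B)$ contains $M$. The maps $T\mapsto\Psi(V_n^*TV_n)$ show that $\delta$ is $\cB$-extendable. If $Qz$ were a $\cB$-amenable summand, it would be the range of a conditional expectation on $z\cB z=\End((zK)_B)$, and hence $B$-injective. This is excluded, as $Qz$ is isomorphic to a direct summand of $Q$. So Theorem \ref{thm:main} applies again.
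\end{proof}

\section{A dichotomy for pairs of factors}\label{sec:dichotomy}

In this section $Q$ and $B$ are II$_1$ factors with separable predual, and $\tau$ denotes normalized traces. With respect to a trace, a real closable derivation is a modular derivation with $\mathcal U_t=1$.

\begin{theorem}\label{thm:counter}
Suppose that $Q$ is $B$-injective. There are a separable II$_1$ factor $M$, unital embeddings $Q,B\subseteq M$ and a real closable derivation $\delta$ into a correspondence $H$ with the following properties.
\begin{enumerate}[(a)]
\item ${}_QL^2(M)_B$ is contained in a multiple of $L^2(Q)\otimes L^2(B)$.
\item $B\subseteq\Null(\bar\delta)$, and $H\subseteq L^2(M)\otimes_BK\otimes_BL^2(M)$ for some $B$-$B$ correspondence $K$.
\item There are $r_n\in(Q'\cap M)_1$ with $\norm{r_n}_2^2=1/2$ such that $\lim_n\norm{\theta_\alpha(r_n)}_2=0$ for every $\alpha>0$.
\end{enumerate}
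\end{theorem}

We place matrix algebras over $B$ on the vertices of a binary tree, and $Q$ on its boundary. The target of the derivation lives on the edges, so it only involves $B$. Functions of finite energy on the tree nevertheless have boundary values, and this makes the deformation act nontrivially on the boundary. The construction was suggested by the observation of Monod and Popa \cite{MP03} that co-amenability need not pass to intermediate subalgebras.

\begin{lemma}\label{lem:folner}
If $Q$ is $B$-injective, there are algebras $N_k=\mathbb M_{n_k}(B)$, nonzero projections $f_k\in N_k$ orthogonal to $e_{11}\otimes1$, and trace-preserving ucp maps $u_k\colon Q\to f_kN_kf_k$, for $k\ge0$, such that $\norm{u_k(q)}_2\to\norm q_2$ for all $q\in Q$.
\end{lemma}
\begin{proof}
Let $\mathcal N=\End(K_B)$ admit a conditional expectation onto $Q$. It is a semifinite factor with a $Q$-central state. Connes' F{\o}lner argument \cite[Theorem 1.2.2 and the proof of Theorem 5.1]{Con76} gives a net of nonzero finite projections $f\in\mathcal N$ such that
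\[
\norm{[f,q]}_{2,\Tr}/\norm f_{2,\Tr}\to0,\qquad q\in Q .
\]
Every cluster point of the states $\nu_f=\Tr(f\,\cdot)/\Tr(f)$ on $Q$ is tracial, so $\nu_f\to\tau$ weakly in $Q_*$. By Mazur's theorem, convex combinations from any tail of the net approach $\tau$ in norm. Such a combination is approximated by the state of a direct sum of the projections, taken with suitable multiplicities in a matrix algebra over $\mathcal N$. Direct sums preserve the F{\o}lner estimates. We may therefore assume that $\nu_f=\tau(h\,\cdot)$ with $\norm{h-1}_1\to0$.

The ucp maps $u(q)=fqf$ take values in amplifications of $B$, and
\[
\norm{u(q)}_2^2=\nu_f(q^*q)-\norm{(1-f)qf}_{2,\Tr}^2/\Tr(f)\to\norm q_2^2 .
\]
To make them trace preserving when $h\neq1$, let $a=\max(h,1)^{-1/2}$, let $\kappa$ be the state proportional to $\tau((1-h)_+\,\cdot)$, and put
\[
u'(q)=u(aqa)+\kappa(q)(f-u(a^2)).
\]
This map is ucp. It preserves the trace because $\tau(u(aqa))=\tau(\min(h,1)q)$ and $\tau(f-u(a^2))=\tau((1-h)_+)$. Since $\norm{1-a}_2\to0$ and $\norm{h-1}_1\to0$, we have $\norm{u'(q)-u(q)}_2\to0$. The maps $u'$ are $L^2$-contractions and $Q$ is separable, so we can extract a sequence. Finally, any amplification of $B$ is a corner of some $\mathbb M_n(B)$ orthogonal to $e_{11}\otimes1$.
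\end{proof}

The trace adjoints $u_k^*$ are again trace preserving and ucp, and $u_k^*u_k\to1$ strongly on $L^2(Q)$. The Stinespring estimate $\norm{u_k(xq)-u_k(x)u_k(q)}_2^2\le\norm x^2(\norm q_2^2-\norm{u_k(q)}_2^2)$ gives
\begin{equation}\label{eq:moments}
\tau(u_k(q_1)\cdots u_k(q_l))\to\tau(q_1\cdots q_l),\qquad q_1,\dots,q_l\in Q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $S\subseteq Q$ be a countable self-adjoint generating set containing $1$. Passing to a subsequence of $(u_k)$, we may assume that for every $q\in S$,
\begin{equation}\label{eq:fast}
\sum_{k\ge1}2^k\bigl(\norm q_2^2-\operatorname{Re}\langle u_{k-1}^*u_{k-1}(q),u_k^*u_k(q)\rangle\bigr)<\infty .
\end{equation}

\noindent\emph{Step 1: the algebra of the tree.}
Let $\mathcal T=\bigcup_{k\ge0}\{0,1\}^k$. Write $|v|$ for the length of $v\in\mathcal T$ and $v^-$ for its parent. Give $C=\{0,1\}^{\mathbb N}$ the uniform product measure, and put
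\[
M_0=\C\oplus\bigoplus_{v\in\mathcal T}N_{|v|}\oplus\bigl(Q\bar\otimes L^\infty(C)\bigr).
\]
We denote the components of $x\in M_0$ in the last two parts by $x_v$ and $x_C$, and the unit of the last summand by $e$. Let $\iota\colon B\to M_0$ be the nonunital embedding with $\iota(b)_v=e_{11}\otimes b$ for all $v$ and all other components zero. Put $g=\iota(1)$.

Choose a faithful normal tracial state on $M_0$ that is half the product trace on $eM_0$ and satisfies $\tau(g)=1/m$ for some integer $m$. This is done by scaling a summable family of positive vertex weights by a small constant and giving the remaining weight to $\C$.

\medskip\noindent\emph{Step 2: a derivation on $M_0$.}
For $|v|=k\ge1$, let $H_v$ be the $N_{k-1}$-$N_k$ correspondence with a cyclic unit vector $\xi_v$ such that
\[
\langle\xi_v,x\xi_vy\rangle=\tau\bigl(u_{k-1}^*(f_{k-1}xf_{k-1})\,u_k^*(f_kyf_k)\bigr).
\]
It is the correspondence of the normal completely positive map $x\mapsto u_ku_{k-1}^*(f_{k-1}xf_{k-1})$, and $\xi_v=f_{k-1}\xi_vf_k$. View $H_v$ as an $M_0$-$M_0$ correspondence through the summands $v^-$ and $v$. Put
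\[
\partial_v(x)=x_{v^-}\xi_v-\xi_vx_v,\qquad x\in M_0 .
\]
Each $\partial_v$ is a $\norm\cdot_2$-continuous derivation.

Let $\cA_0\subseteq M_0$ be the unital $*$-algebra generated by the following elements:
\begin{itemize}
\item the finitely supported elements of $\C\oplus\bigoplus_vN_{|v|}$, and the elements of $\iota(B)$;
\item for $w\in\mathcal T$, the central projection $\chi_w$ given by all vertices and boundary points that begin with $w$;
\item for $q\in S$, the element $\hat q=0\oplus(u_{|v|}(q))_v\oplus(q\otimes1)$.
\end{itemize}
This algebra is weakly dense in $M_0$. Each generator $x$ satisfies $\sum_v\norm{\partial_vx}^2<\infty$. For $\hat q$ this follows from \eqref{eq:fast}, since
\[
\norm{\partial_v\hat q}^2\le2\norm q_2^2-2\operatorname{Re}\langle u_{k-1}^*u_{k-1}(q),u_k^*u_k(q)\rangle .
\]
For $\iota(b)$ all terms vanish, and for the other generators only finitely many are nonzero. Hence
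\[
\delta_0\colon\cA_0\to H_0=\bigoplus_{|v|\ge1}(H_v\oplus\overline{H_v}),\qquad
\delta_0(x)=\bigl(\partial_vx\oplus\overline{\partial_v(x^*)}\bigr)_v
\]
is a derivation vanishing on $\iota(B)$. It is real for the involution exchanging $H_v$ and $\overline{H_v}$. It is closable because its coordinates are continuous.

\medskip\noindent\emph{Step 3: boundary values.}
Fix $x\in\cA_0$. For $|v|=k$, let $G(v)$ be the normalized trace of $f_kx_vf_k$ in $f_kN_kf_k$. Then $G(v^-)-G(v)=\langle\xi_v,\partial_vx\rangle$. So the functions $G_k(t)=G(t_1,\dots,t_k)$ on $C$ satisfy
\[
\norm{G_k-G_{k-1}}_{L^2(C)}\le2^{-k/2}\norm{\delta_0x}.
\]
We claim that $G_k\to G_\infty:=(\tau\otimes\id)(x_C)$ pointwise, and hence in $L^2(C)$. Since $\iota(b)\hat q=0=\hat q\iota(b)$, the element $x$ is a linear combination of finitely supported elements and of elements $\chi_w$, $\chi_w\iota(b)$ and $\chi_w\hat q_1\cdots\hat q_l$. The claim is \eqref{eq:moments} for the last type, and is clear for the others.

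Let $r_n\in eM_0$ be the function $t\mapsto(-1)^{t_n}$. It is orthogonal to $G_{n-1}$, so
\begin{equation}\label{eq:boundary}
|\tau(r_nx)|=\frac12\Bigl|\int_Cr_n(G_\infty-G_{n-1})\Bigr|\le2^{1-n/2}\norm{\delta_0x},\qquad x\in\cA_0 .
\end{equation}

\medskip\noindent\emph{Step 4: passage to a factor.}
Let $M=M_0*R$ be the tracial free product with the hyperfinite II$_1$ factor. Since $R'\cap M=\C$, every von Neumann subalgebra containing $R$ is a II$_1$ factor. The algebra $\cA$ generated by $\cA_0$ and $R$ is their algebraic free product. So there is a unique derivation
\[
\delta\colon\cA\to H=L^2(M)\otimes_{M_0}H_0\otimes_{M_0}L^2(M)
\]
with $\delta|_R=0$ and $\delta(x)=1\otimes\delta_0(x)\otimes1$ on $\cA_0$. It is real.

Let $\mathcal F_i\subseteq L^2(M)$ be the closed span of the reduced words of length $i$ that end in $R\ominus\C$, with $\mathcal F_0=\C$. Then $H=\bigoplus_{i,j}\mathcal F_i\otimes H_0\otimes J\mathcal F_j$. The $(i,j)$ component of $\delta(x)$ is obtained by projecting $x$ orthogonally onto $\mathcal F_i\otimes(L^2(M_0)\ominus\C)\otimes J\mathcal F_j$ and applying the closable operator $1\otimes\delta_0\otimes1$. Hence $\delta$ is closable.

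The $(0,0)$ component of $\delta(x)$ is $\delta_0(E_{M_0}(x))$. So \eqref{eq:boundary} gives $|\langle r_n,\xi\rangle|\le2^{1-n/2}\norm{\bar\delta\xi}$ for all $\xi\in\dom\bar\delta$. As $\norm{\bar\delta\theta_\alpha^{(2)}}\le\alpha^{1/2}$, we conclude that
\begin{equation}\label{eq:killed}
\norm{\theta_\alpha(r_n)}_2^2\le\langle r_n,\theta_\alpha(r_n)\rangle\le2^{1-n/2}\alpha^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 5: the embeddings.}
The II$_1$ factor $\Null(\bar\delta)$ contains $R$ and $\iota(B)$. Choose $w_1=g,w_2,\dots,w_m\in\Null(\bar\delta)$ with $w_i^*w_i=g$ and $\sum_iw_iw_i^*=1$. Choose $s_1=e$ and $s_2\in M$ with $s_2^*s_2=e$ and $s_2s_2^*=1-e$. Embed $B$ and $Q$ unitally by
\[
b\mapsto\sum_iw_i\iota(b)w_i^*,\qquad q\mapsto\sum_is_i(q\otimes1)s_i^* .
\]
Then $B\subseteq\Null(\bar\delta)$ and $r_n\in Q'\cap M$, so \eqref{eq:killed} proves (c).

As a $Q$-$B$ correspondence, $L^2(M)$ is a multiple of $eL^2(M)g$. We have $eL^2(M_0)g=0$, and $L^2(M)\ominus L^2(M_0)$ is a multiple of the coarse $M_0$-correspondence. This proves (a).

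Finally, each summand $H'$ of $H_0$ is a correspondence between the matrix algebras over $B$ at two vertices $v$ and $w$. View the components $g_v,g_w$ of $g$ as projections in $M_0$. By Morita equivalence,
\[
H'\cong L^2(M_0)g_v\otimes_B(g_vH'g_w)\otimes_Bg_wL^2(M_0).
\]
The corresponding summand of $H$ is $L^2(M)g_v\otimes_B(g_vH'g_w)\otimes_Bg_wL^2(M)$. The projections $g_v$ commute with the unital copy of $B$, and $g_vb=g_v\iota(b)$. So this summand is contained in $L^2(M)\otimes_B(g_vH'g_w)\otimes_BL^2(M)$. Summing over $H'$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $Q$ is not $B$-injective, apply Theorem \ref{thm:A}(iii) and note that $(Q'\cap M)^\omega\subseteq Q'\cap M^\omega$.

Otherwise, take $M$ and $\delta$ from Theorem \ref{thm:counter}. By (c), every $(\theta_\alpha^{(2)})^\omega$ annihilates the nonzero vector $(r_n)^\omega\in L^2((Q'\cap M)^\omega)$. In view of (b), $Q'\cap M$ is not coarsely rigid relative to $B$. Now let $z\in Q'\cap M$ be a nonzero projection. By (a), compressing $T\otimes1$ to $zL^2(M)$ defines a ucp map $\mathbb B(L^2(Q))\to z\MB z$ that sends $q$ to $qz$. If $Qz$ were amenable relative to $B$, then $Q\cong Qz$ would be injective, contrary to the assumption.
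\end{proof}

\section{Relative solidity}\label{sec:solid}

\begin{theorem}\label{thm:solid}
Let $B\subseteq M$ be with expectation. Let $\delta$ be a modular derivation whose target $H$ is weakly coarse over $B$ and whose resolvents $\theta^{(2)}_\alpha$ are compact relative to $B$. Let $N$ be $\sigma$-finite, and put $\widetilde M=M\bar\otimes N$ and $\widetilde B=B\bar\otimes N$. If $Q\subseteq e\widetilde Me$ is with expectation and is not amenable relative to $\widetilde B$, then
\[
Q'\cap e\widetilde Me\preceq_{\widetilde M}\widetilde B
\qquad\text{and}\qquad
Q'\cap e\widetilde M^\omega e\preceq_{\widetilde M^\omega}\widetilde B^\omega
\]
for every cofinal ultrafilter $\omega$. In particular, Theorem \ref{thm:C} holds.
\end{theorem}
\begin{proof}
As in the proof of \cite[Theorem 12.3]{KW26}, the hypotheses pass to the derivation $\delta\otimes\id$ into $H\otimes L^2(N)$, whose resolvents are $\theta_\alpha^{(2)}\otimes1$. So we may assume that $N=\C$.

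Take a maximal orthogonal family of projections $z_i\in\mathcal Z(Q'\cap eMe)$ such that $Qz_i$ is amenable relative to $B$, with expectations $\Theta_i$. If $\sum_iz_i=e$, then $T\mapsto E_Q(\sum_i\Theta_i(z_iTz_i))$ would make $Q$ amenable relative to $B$. Cutting by $e-\sum_iz_i$ replaces both relative commutants by corners. So we may assume that $Q$ has no amenable summand relative to $B$.

By Corollary \ref{cor:automatic}, Theorem \ref{thm:A}(ii) applies. In the notation of Section \ref{sec:main}, there are a nonzero projection $p\in A$ and $\alpha>0$ such that $(1-\theta_\alpha^{(2)})^\omega$ has norm at most $1/4$ on $pL^2(A_\omega)p$. Choose a positive $d\in\spn Me_BM$ with $\norm{d-\theta_\alpha^{(2)}}\le1/4$, and a unit vector $\xi\in pL^2(A)p$. Then
\[
\langle u\xi,d^\omega u\xi\rangle\ge\tfrac12,\qquad u\in\mathcal U(pA_\omega p).
\]
In particular, $0$ is not in the closed convex hull of $\{u^*du:u\in\mathcal U(pAp)\}$. Theorems \ref{thm:Isono} and \ref{thm:BH} give $pAp\preceq_MB$, and hence $A\preceq_MB$. On $L^2(M^\omega)$, the operator $d^\omega$ lies in $\spn Me_{B^\omega}M$. The same argument therefore gives $A_\omega\preceq_{M^\omega}B^\omega$.

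For Theorem \ref{thm:C}, take $Q=P'\cap eMe$. If $Q$ is not amenable relative to $B$, then $A\preceq_MB$. Since $P\subseteq A$, Theorem \ref{thm:BH} gives $P\preceq_MB$.
\end{proof}

By Corollary \ref{cor:automatic}, hypothesis \eqref{S} can also be deleted from the relative $\omega$-solidity theorem \cite[Theorem 12.2]{KW26}.

\section{A few examples}\label{sec:examples}

\subsection{Crossed products}

Let $M=B\rtimes\Gamma$ be a cocycle crossed product, and let $c$ be a $1$-cocycle of $\Gamma$ into an orthogonal representation weakly contained in the regular one. The derivation associated with $c$ in \cite[Section 13.3]{KW26} has target weakly contained in $L^2(M)\otimes_BL^2(M)$. Its resolvents are $\sum_g\alpha(\alpha+\norm{c(g)}^2)^{-1}u_ge_Bu_g^*$, and they are compact relative to $B$ when $c$ is proper. Theorem \ref{thm:C} gives the following.

\begin{corollary}
Let $\Gamma$ be a countable group with a proper cocycle into a representation weakly contained in the regular one, for instance a free group. Let $M=B\rtimes\Gamma$ for a cocycle action on an arbitrary $\sigma$-finite von Neumann algebra $B$. If $P\subseteq eMe$ is with expectation, then $P\preceq_MB$ or $P'\cap eMe$ is amenable relative to $B$.
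\end{corollary}

Theorem \ref{thm:solid} applies in the same way to the derivations with relatively compact resolvent that \cite[Section 13]{KW26} constructs on amalgamated free products, operator-valued free Araki--Woods algebras and groupoid algebras.

\subsection{Sharpness of the conclusion}

\begin{example}\label{ex:modular}
Let $M$ be a type III factor and let $\delta=i\log\Delta_\phi$, with values in $L^2(M)$. If $\norm{\sigma^\phi_{\pm i/2}(x)}\le1$, then $\norm{\bar\delta(x\phi^{1/2})}\le2$. By \cite[Proposition 5.4]{KW26}, the deformation converges strongly on all of $L^2(M^\omega)$.

Let $p\in M$ be a nonzero projection, and choose isometries $v_n\in pMp$ with orthogonal ranges. For $y\in M$ we have $\norm{\Delta_\phi^{1/2}v_ny\phi^{1/2}}=\norm{y^*v_n^*\phi^{1/2}}\to0$. The function $\lambda\mapsto\alpha/(\alpha+\log^2\lambda)$ is bounded and tends to $0$ as $\lambda\to0$. So $\theta_\alpha^{(2)}v_n\to0$ strongly for each $\alpha$. Hence $1-\theta_\alpha^{(2)}$ has norm $1$ on $pL^2(M)p$ for every $\alpha$.
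\end{example}

\begin{example}\label{ex:corners}
Let $(e_n)$ be a partition of unity by nonzero projections in the centralizer of $\phi$, and let $0<\lambda_n\to\infty$. On the span of $\phi^{1/2}$ and the spaces $e_jM_\infty e_k\phi^{1/2}$, put
\[
\delta(\xi)=i\bigoplus_n\bigl(\lambda_n/\phi(e_n)\bigr)^{1/2}\bigl(\xi e_n\otimes e_n\phi^{1/2}-e_n\phi^{1/2}\otimes e_n\xi\bigr).
\]
This is a closable modular derivation into a multiple of the coarse correspondence. A direct computation gives $\cL_2\xi=(\lambda_j+\lambda_k)\xi$ for all $\xi\in e_jL^2(M)e_k$ orthogonal to $\phi^{1/2}$. Let $Q$ be a nonamenable II$_1$ factor. Theorem \ref{thm:A} applies with $B=\C$ in both of the following cases.

First let $M=Q\bar\otimes\mathbb B(\ell^2)$, with $\phi$ the product of $\tau$ and a diagonal state, and let $e_n=1\otimes e_{nn}$. The contractions $x_n=1\otimes e_{n1}\in Q'\cap M$ all have the same $\phi$-norm, and $\theta_\alpha(x_n)=\alpha(\alpha+\lambda_1+\lambda_n)^{-1}x_n$ for $n\ge2$. So both conclusions of Theorem \ref{thm:A} fail if $p_n$ is replaced by $1$.

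Next let $M=Q\bar\otimes L^\infty[0,1]$ with its trace, and let $e_n\in Q$ with $\tau(e_n)=2^{-n}$. Every nonzero corner of $L^2(Q'\cap M)=L^2[0,1]$ contains a unit vector $\xi$ of mean zero, and
\[
\langle\xi,(1-\theta_\alpha^{(2)})\xi\rangle=\sum_n2^{-n}\frac{2\lambda_n}{\alpha+2\lambda_n}.
\]
By letting $\lambda_n$ grow quickly, we can make this tend to $0$ as slowly as we wish.
\end{example}

\end{document}
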